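\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\Dsg}{\mathcal{D}_{\mathrm{sg}}}
\newcommand{\Dh}{\widehat{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\StPic}{StPic}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ad}{ad}

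\begin{document}

\title[Stable equivalences of commutative algebras]{Singular Hochschild cohomology and stable equivalences of commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative local Frobenius algebra of embedding dimension at least two over an algebraically closed field. We prove that every stable equivalence of Morita type between $R$ and an algebra without semisimple blocks is a shift of a Morita equivalence. In particular, the stable Picard group of $R$ is $\Z\times\Aut(R)$. We also show that the shifts of the residue field are the only simple-minded systems in the singularity category of $R$. This extends theorems of Dade and of Carlson--Rouquier on abelian $p$-groups to all such algebras, in every characteristic, with no grading and no finiteness hypothesis on cohomology. The proof twists the Tate--Hochschild complex by a central element, and then constructs a coaction of the Yoneda algebra on stable cohomology.
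\end{abstract}

\maketitle

\section{Introduction}

For a finite dimensional algebra $A$ over a field $k$, the singularity category $\Dsg(A)$ is obtained from the bounded derived category by killing the perfect complexes. If $A$ is self-injective it is the stable module category \cite{Buc}. The graded endomorphisms of $A$ in the singularity category of bimodules form the singular Hochschild cohomology $\HH^*_{\mathrm{sg}}(A,A)$. For a symmetric Frobenius algebra, Rivera and Wang \cite{RiWa} compute it by the \emph{Tate--Hochschild complex}, in which Hochschild chains are joined to Hochschild cochains by a map $\gamma$. They equip this complex with string topology operations, and show that its cohomology depends only on the quasi-isomorphism type of $A$. This article concerns the converse problem: how much of a Frobenius algebra can be recovered once the perfect complexes have been killed, and which equivalences exist between the resulting categories? We solve it for ordinary commutative Frobenius algebras.
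\\

Let $k$ be algebraically closed, and let $(R,\m)$ be a commutative local Frobenius $k$-algebra, that is, an artinian Gorenstein local $k$-algebra of finite dimension. Assume $\dim\m/\m^2\geq2$, which only excludes the algebras $k[x]/(x^n)$. Our main result (Theorem \ref{main}) is that \emph{every stable equivalence of Morita type between $R$ and an arbitrary finite dimensional algebra without semisimple blocks is a shift of a Morita equivalence}. Thus the group of stable self-equivalences of Morita type is
\[
\StPic(R)\cong\Z\times\Aut_k(R).
\]
We deduce that the triangulated category $\Dsg(R)$ alone determines the residue field up to shift: \emph{its only simple-minded systems are the sets $\{k[j]\}$} (Theorem \ref{sms}).
\\

For derived categories of commutative rings the corresponding statement is well known \cite{RoZi}, and its geometric counterpart is the theorem of Bondal and Orlov \cite{BoOr}. For stable categories, the closest results concern group algebras of abelian $p$-groups. Dade \cite{Dad} classified their endotrivial modules, Linckelmann \cite{Lin} related stable equivalences of $p$-group algebras to endotrivial modules, and Carlson and Rouquier \cite{CaRo} determined the stable self-equivalences. These algebras are Hopf algebras with noetherian cohomology. A general $R$ has no comultiplication and no useful grading, and $\Ext_R(k,k)$ need not be finitely generated \cite{AvVe}. In other directions, Hua and Keller \cite{HuKe} recover isolated hypersurface singularities from singular Hochschild cohomology, and Puthenpurakal \cite{Put} finds properties of Gorenstein rings that are preserved by singular equivalences.

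Commutativity is essential, since noncommutative local symmetric algebras can have exotic stable self-equivalences \cite{Dug,LiLi}. For general algebras it is not known whether stable equivalences preserve even the number of non-projective simple modules. This is the Auslander--Reiten conjecture (see \cite{ARS,LZZ,Pan}).
\\

The proof has two parts. The first recovers the algebra. The image of $\gamma$ is invisible in singular Hochschild cohomology, and for this reason stable equivalences may change the center \cite{BoZi}. We twist the negative half of the Tate--Hochschild complex by an element of $\m\setminus\m^2$, and show that the twisted cohomology is the \emph{whole} center. The invariance that we need is an explicit form of the invariance of the brace operations proved by Chen, Li and Wang \cite{CLW}. The contraction that we use is modelled on the vanishing phenomena for curved algebras \cite{KLN}, and is analogous to the vanishing of twisted loop homology in \cite{AFO}.
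\\

The second and main part recovers the residue field. Perfect complexes act on $\Dsg(R)$ by tensor product, and the minimal resolution of $k$ acts trivially on the object $k$. We prove that it also acts trivially on the image $N$ of $k$ under any stable self-equivalence of Morita type. This gives a coaction of $\Ext_R(k,k)$ on the stable cohomology of the pair $(k,N)$. Since stable cohomology is unbounded in both directions, the usual freeness theorem for Hopf modules \cite{MiMo} does not apply. We separate the two ends using two independent classes of degree two in the homotopy Lie algebra of $R$. The positive end is then free, and this forces $N$ to be a shift of $k$.
\\

We only treat Frobenius algebras concentrated in degree zero. It is natural to expect the same rigidity for the commutative dg Frobenius models of simply connected closed manifolds used in \cite{RiWa}, when the cohomology ring needs at least two generators. We do not prove this.

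\section{Preliminaries}

This section fixes notation and collects the facts used later. The field $k$ is algebraically closed, of any characteristic. Unless constructed otherwise, algebras and modules are finite dimensional. Throughout, $(R,\m)$ is a commutative local Frobenius algebra with $\dim\m/\m^2\geq2$. Its socle is spanned by an element $\omega\in\m^2$.

\subsection{Symmetric algebras and stable equivalences}

For a self-injective algebra $A$, the shift $[1]$ of $\Dsg(A)$ is the inverse of the syzygy functor $\Omega$. We put $\Hom^j(X,Y)=\Hom_{\Dsg(A)}(X,Y[j])$. If $A$ is symmetric, Serre duality says that composition followed by a trace on $\Hom^{-1}(Y,Y)$ is a perfect pairing between $\Hom^j(X,Y)$ and $\Hom^{-1-j}(Y,X)$. For an $A$-bimodule $V$ we write $V^A$ for the space of elements commuting with $A$.

Let $A$ be symmetric, with symmetrizing form $t$ and radical $J$, and choose a semisimple subalgebra $A_0$ with $A=A_0\oplus J$. Let $\sum e_i\otimes f_i$ be the Casimir element, formed from dual bases for $t$. The space $(A\otimes A)^A$ consists of the elements $w_a=\sum e_ia\otimes f_i=\sum e_i\otimes af_i$ with $a\in A$.

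\begin{lemma}\label{casimir}
Multiplication maps $(A\otimes_{A_0}A)^A$ into $\soc A$, and it kills those invariants that lie in $J\otimes_{A_0}A$.
\end{lemma}

\begin{proof}
A separability idempotent of $A_0$ reduces us to $A\otimes A$. For $c\in A$, the scalar $t(c\sum e_iaf_i)$ is the trace of the operator $x\mapsto cxa$. It vanishes if $c\in J$ or $a\in J$. Finally, $w_a\in J\otimes A$ implies $a=\sum e_ia\,t(f_i)\in J$.
\end{proof}

If $A$ has no semisimple block, then $\soc A\subset J$, so $(\soc A)^2=0$.

\begin{definition}[\cite{Bro}]
An $R$-$B$-bimodule $M$ induces a \emph{stable equivalence of Morita type} if there is a $B$-$R$-bimodule $M'$ such that $M$ and $M'$ are projective on each side, $M\otimes_BM'\cong R\oplus P$ and $M'\otimes_RM\cong B\oplus Q$, where $P$ and $Q$ are projective bimodules. For $B=R$, the stable isomorphism classes of such bimodules form the group $\StPic(R)$.
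\end{definition}

In this situation $B$ is symmetric, because stable equivalences of Morita type preserve symmetry \cite[Corollary 2.4]{Liu}. The next reduction is due to Dugas and Mart\'inez-Villa \cite{DuMV}.

\begin{lemma}\label{inclusion}
Suppose that $B$ has no semisimple block, and let $r$ be the rank of $M$ over $R$. The right action on $M$ embeds $B$ in $A=M_r(R)$. The $B$-bimodule map $B\to A$ is split with projective cokernel, and the $A$-bimodule map $A\otimes_BA\to A$ is split with projective kernel.
\end{lemma}

\begin{proof}
The bimodule $M^\vee=\Hom_R(M,R)\cong\Hom_k(M,k)$ is projective on each side. The adjoint functors $M\otimes_B-$ and $M^\vee\otimes_R-$ therefore descend to the stable categories of bimodules that are projective on each side. There the first functor is an equivalence. Hence the unit $B\to M^\vee\otimes_RM=A$ and the counit $M\otimes_BM^\vee\to R$ are stable isomorphisms.

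The counit is surjective. The unit is injective, because $M$ is a projective right $B$-module with $M\otimes_BS\neq0$ for every simple $S$. Enveloping algebras of self-injective algebras are self-injective, so both maps split with projective complements. Applying $M^\vee\otimes_R-\otimes_RM$ to the counit gives the multiplication map of $A$ over $B$.
\end{proof}

\subsection{The Yoneda algebra of a local ring}

Put $U=\Ext_R(k,k)=\Hom^{\geq0}(k,k)$. It is a Hopf algebra whose coproduct is dual to the product of $\Tor^R(k,k)$. It is the enveloping algebra of the homotopy Lie algebra $\pi$ of $R$, whose elements are primitive, and the Poincar\'e--Birkhoff--Witt filtration has associated graded algebra $\Lambda(\pi^{\mathrm{odd}})\otimes\mathrm{Sym}(\pi^{\mathrm{even}})$. These facts hold in every characteristic; see \cite{Sjo} and \cite[\S10]{Avr}. We have $\pi^1=U^1$, and $\dim\pi^2$ is the minimal number of relations of $R$. Thus $\dim\pi^2\geq\dim\m/\m^2\geq2$.

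Passing to the associated graded algebra gives the following, both for $U$ and for its opposite algebra.

\begin{lemma}\label{pbw}
\begin{enumerate}
\item If $\zeta\in\pi^1$ and $\varphi\in\pi^2$ are non-zero, then $\varphi^n\neq0$ and $\zeta\varphi^n\neq0$ for all $n\geq0$.
\item If $\varphi,\xi\in\pi^2$ and $\varphi+\xi\neq0$, then $u\mapsto\varphi u+u\xi$ is injective on $U$.
\end{enumerate}
\end{lemma}

The numbers $\dim U^j$ are unbounded, so $k\not\cong k[j]$ for $j\neq0$. Let $N$ be the image of $k$ under a triangle self-equivalence of $\Dsg(R)$, and put $E=\Hom^*(N,N)$. Since $E^0=k$, we obtain
\begin{equation}\label{products}
E^jE^{-j}=0\quad(j\neq0),\qquad E^{-1}E^j=E^jE^{-1}=0\quad(j>0).
\end{equation}
The second statement follows from the first by Serre duality.

\section{The twisted Tate--Hochschild complex}\label{twisted}

The goal of this section is to recover $R$ from a stable equivalence (Theorem \ref{center}). We describe the negative half of the Tate--Hochschild complex as a centralizer, twist it by a Maurer--Cartan element, and compute the result on both sides of the equivalence.

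\subsection{The definition of the twisted complex}

Let $A=A_0\oplus J$ be an algebra with radical $J$. Following Drinfeld's construction of dg quotients \cite{Dri}, let $D=D(A)$ be generated by $A$ and an element $\e$ of homological degree one, subject to $\e^2=0$ and $a\e=\e a$ for $a\in A_0$. Let $d$ be the derivation with $dA=0$ and $d\e=1$. Then $D_0=A$, and for $n\geq1$
\[
D_n=A\otimes_{A_0}J^{\otimes_{A_0}(n-1)}\otimes_{A_0}A
\]
is spanned by the words $a_0\e a_1\e\cdots\e a_n$. So $D$ is the augmented normalized bar resolution relative to $A_0$. It is exact, and $D_n$ is a projective bimodule for $n\geq1$. We regard $\Dh=\prod_nD_n$ as a $\Z/2$-graded algebra, and write $x_n$ for the component of $x$ in $D_n$. Commutators are graded.

For $x\in\Dh^A$ of parity $|x|$, let $\partial_x$ be the continuous derivation of $\Dh$, of parity $|x|+1$, given by
\[
\partial_xA=0,\qquad\partial_x\e=\e x\e .
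\]

\begin{remark}
Suppose $A$ is symmetric. Then $D_{n+1}^A$ is the space of Hochschild chains of length $n$, and $d\colon D_1^A\to Z(A)$ is the map $\gamma$. Thus $D^A$ is a normalized version of the truncation of the Tate--Hochschild complex in degrees $\leq0$. Up to signs and order, multiplication and $\partial$ are the operations $\star$ and $\bullet$ of \cite{RiWa} on chains. The proofs below do not depend on this comparison.
\end{remark}

For even $\mu\in\Dh^A$ and for $x\in\Dh^A$, put
\[
d_\mu=d+\partial_\mu,\qquad\delta_\mu x=d_\mu x+\partial_x\mu .
\]
Then
\begin{equation}\label{basic}
d_\mu^2=\ad\mu-\partial_{d_\mu\mu},\qquad[d_\mu,\partial_x]=\ad x-\partial_{\delta_\mu x}.
\end{equation}
Indeed, all four expressions are derivations vanishing on $A$, and the identities are checked on $\e$ using $d_\mu\e=1+\e\mu\e$.

\begin{definition}
An even element $\mu\in\Dh^A$ is a \emph{Maurer--Cartan element} if $d_\mu\mu=0$. In that case \eqref{basic} gives $\delta_\mu^2x=[\mu,x]+[x,\mu]=0$. We call $(\Dh^A,\delta_\mu)$ the \emph{twisted Tate--Hochschild complex}.
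\end{definition}

Every $z\in Z(A)$ is a Maurer--Cartan element, and $\delta_z=d_z$.

\subsection{Invariance under stable equivalences}

For the rest of Section \ref{twisted}, let $B\subset A=M_r(R)$ be as in Lemma \ref{inclusion}. By the Wedderburn--Malcev theorem we may assume $B_0\subset A_0=M_r(k)$. Put $D=D(A)=M_r(D(R))$, so that $D^A=D(R)^R$.

\begin{lemma}\label{untwisted}
The natural maps $D^A\to D^B\leftarrow D(B)^B$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
We have $D^B=\Hom_{A\otimes A^{\mathrm{op}}}(A\otimes_BA,D)$. By Lemma \ref{inclusion} this is the direct sum of $D^A$ and an exact complex. The cone of $D(B)\to D$ is exact. After cancelling the two copies of $B$, it is a complex of projective $B$-bimodules in non-negative homological degrees. Hence it is contractible.
\end{proof}

\begin{proposition}\label{transport}
For every $z\in R$ there are $z'\in Z(B)$, a Maurer--Cartan element $\mu\in\Dh^A$ with $\mu_0=z$, and an odd element $h\in\Dh^B$, such that
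\begin{equation}\label{connection}
\mu+d_\mu h+h^2=z'.
\end{equation}
The derivation $\nabla=d_\mu+\ad h$ makes $\Dh^B$ a differential algebra, and there are quasi-isomorphisms
\[
(\Dh^A,\delta_\mu)\xrightarrow{\ \Psi\ }(\Dh^B,\nabla)\xleftarrow{\ \Upsilon\ }(\Dh(B)^B,d_{z'}).
\]
Here $\Psi(x)=x+(-1)^{|x|}\partial_xh$, and $\Upsilon$ is the inclusion on $Z(B)$.
\end{proposition}

\begin{proof}
By Lemma \ref{untwisted} we can choose $z'$ and $h_1$ with $z+dh_1=z'$. For arbitrary $\mu$ and $h$, put $K=\mu+d_\mu h+h^2-z'$. Then \eqref{basic} gives
\[
(d_\mu+\ad h)K=d_\mu\mu-\partial_{d_\mu\mu}h.
\]
Suppose that $K$ vanishes in degrees $<2j$ and $d_\mu\mu$ vanishes in degrees $<2j-1$. This holds for $j=1$, with $\mu=z$ and $h=h_1$. The displayed identity yields $dK_{2j}=(d_\mu\mu)_{2j-1}\in D^A$. Since $D^B/D^A$ is exact, we can write $K_{2j}=-\mu_{2j}-dh_{2j+1}$ with $\mu_{2j}\in D_{2j}^A$ and $h_{2j+1}\in D_{2j+1}^B$. Adding these terms to $\mu$ and $h$ kills both $K_{2j}$ and $(d_\mu\mu)_{2j-1}$. This constructs $\mu$ and $h$.

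By \eqref{basic} and \eqref{connection}, $\nabla^2=\ad z'$, which vanishes on $\Dh^B$. Apply the second identity in \eqref{basic} to $h$, and use $\partial_xd_\mu h=-\partial_x\mu-\partial_x(h^2)$. The result is $\nabla\Psi=\Psi\delta_\mu$.

To define $\Upsilon$, put $u=1+h\e$, $v=1+\e h$ and $\e'=\e u^{-1}=v^{-1}\e$. The element $\e'$ has square zero and commutes with $B_0$. Applying $\nabla$ to $\e'u=\e$ gives
\[
v(\nabla\e')u=v\nabla\e+\e\nabla u=\nabla\e+\e(\nabla h)\e=vu+\e z'\e .
\]
Thus $\nabla\e'=1+\e'z'\e'$. The continuous algebra map $\Dh(B)\to\Dh$ that extends $B\subset A$ and sends $\e$ to $\e'$ therefore intertwines $d_{z'}$ and $\nabla$. Let $\Upsilon$ be its restriction to invariants.

The cones of $\Psi$ and $\Upsilon$ are obtained from the exact cones of Lemma \ref{untwisted} by completing and adding terms that raise the degree. They remain exact, since the lowest component of a cycle can always be removed by subtracting a boundary.
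\end{proof}

\subsection{The cohomology of the twisted complex}

We now fix $z\in\m\setminus\m^2$ and a linear form $\ell$ on $R$ with $\ell(z)=1$ and $\ell(k+\m^2)=0$. Define an $R$-bimodule endomorphism $s$ of $D(R)$ by $s=0$ in degrees $0$ and $1$, and
\[
s(a_0\e a_1\e w)=\ell(a_1)\,a_0\e w\qquad(a_0,a_1\in R,\ w\in D(R)).
\]
Directly from the definitions,
\begin{equation}\label{homotopy}
\begin{split}
[\partial_z,s]&=1\quad\text{in degrees}\geq1,\\
[d,s](a_0\e a_1\e a_2\e w)&=a_0\bigl(\ell(a_2)a_1+\ell(a_1)a_2\bigr)\e w\quad(a_1,a_2\in\m).
\end{split}
\end{equation}
Define $p\colon\Dh(R)^R\to R$ by $p(x)=x_0-ds(x_2)$.

\begin{proposition}\label{Rside}
If $\mu$ is a Maurer--Cartan element with $\mu_0=z$, then $p$ is a quasi-isomorphism from $(\Dh(R)^R,\delta_\mu)$ to $R$, placed in even degree.
\end{proposition}

\begin{proof}
For odd $y$ we have $(\delta_\mu y)_0=dy_1$ and $(\delta_\mu y)_2=dy_3+\partial_zy_1$. Hence $p(\delta_\mu y)=-d[d,s]y_3$. This vanishes by \eqref{homotopy} and Lemma \ref{casimir}. So $p$ is a surjective chain map, and we must show that its kernel is exact.

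Give a word $a_0\e\cdots\e a_n$ with $a_i\in\m^{w_i}$ \emph{order} at least $2\sum w_i-n$. This filtration is finite on each $D(R)_n$, and $D(R)_n$ has order at least $n-2$. The operators $d$ and $\partial_z$ raise order by at least one, and $s$ lowers it by at most one. If $x$ and $y$ have orders at least $a$ and $b$, then $\partial_xy$ has order at least $a+b-1$.

Since $\omega\in\m^2$, the Casimir element lies in $\m^2\otimes R+\m\otimes\m+R\otimes\m^2$. For $n\geq1$, the space $D(R)_n^R$ is spanned by the elements $\sum e_i\e a_1\e\cdots\e a_{n-1}\e af_i$. It therefore has order at least $n+2$. In particular $\mu-z$ has order at least four, so $\delta'=\delta_\mu-d-\partial_z$ raises order by at least three.

Identify $\ker p$ with $\prod_{n\geq1}D(R)_n^R$ by forgetting the component of degree zero. The differential becomes
\[
\bar\delta x=\bar dx+\partial_zx+\delta'\bigl(x+ds(x_2)\bigr),
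\]
where $\bar d$ equals $d$ in degrees $\geq2$ and vanishes in degree one. By \eqref{homotopy}, $[\bar\delta,s]=1+N_0+N_1$, where $N_0=[\bar d,s]$ and $N_1$ raises order. The operator $N_0$ does not lower order. It is nilpotent, because it multiplies the first letter of a word by an element of $\m$. Thus the null-homotopic map $[\bar\delta,s]$ is invertible, and $\ker p$ is exact.
\end{proof}

Take $z'$, $\mu$ and $h$ from Proposition \ref{transport}. The twisted complex of $B$ then has no odd cohomology. This information alone determines its even cohomology.

\begin{proposition}\label{Bside}
The inclusion $Z(B)\to(\Dh(B)^B,d_{z'})$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the quotient complex. Since $B$ is symmetric, $P^B$ is naturally dual to $\Hom_{B\otimes B^{\mathrm{op}}}(P,B)$ for every projective bimodule $P$. Hence $\mathcal Q$ is the linear dual of
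\[
\mathcal C=\bigoplus_{n\geq0}\Hom_{B\otimes B^{\mathrm{op}}}(D(B)_{n+1},B).
\]
This is the space of normalized Hochschild cochains relative to $B_0$. Its differential is the Hochschild differential plus the alternating sum of the insertions of $z'$. Both are derivations of the cup product. So it is enough to show that $1\in\mathcal C$ is a coboundary.

Let $\lambda$ be the linear form given by pairing with $1$. It depends only on the component of degree one, and it kills boundaries. The pairing of $c\in Z(B)\subset\mathcal C$ with $u\in D(B)_1^B$ is $\lambda(cu)$. We must show that $\lambda(w)=0$ for every odd cycle $w$ of $\mathcal Q$. Such a cycle satisfies $d_{z'}w=dw_1$ in $\Dh(B)^B$.

Let $u\in D(B)_1^B$. By Lemma \ref{casimir}, $(du)(dw_1)\in(\soc B)^2=0$. So $(du)w$ is an odd cycle of $\Dh(B)^B$, and hence a boundary. It follows that $\lambda((du)w_1)=0$. Since $d(uw_1)=(du)w_1-u\,dw_1$, we get $\lambda((dw_1)u)=0$. As $u$ is arbitrary, $dw_1=0$. Thus $w$ is itself an odd cycle of $\Dh(B)^B$, hence a boundary, and $\lambda(w)=0$.
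\end{proof}

\subsection{Recovering the algebra}

\begin{lemma}\label{multiplicative}
The isomorphism $p\Psi^{-1}\colon H(\Dh^B,\nabla)\to R$ is multiplicative.
\end{lemma}

\begin{proof}
Let $x,y\in\Dh^A$ be even $\delta_\mu$-cycles. Define a continuous even operator $S$ on $\Dh$ by
\[
S(A)=0,\qquad S(\e)=\e x\e y\e,\qquad S(vw)=S(v)w+vS(w)+(-1)^{|v|}(\partial_xv)(\partial_yw).
\]
These rules respect associativity and the relations of $D$. Put $x*y=xy+S(\mu)\in\Dh^A$. Then
\[
[d_\mu,S](w)=x\,\partial_yw+(\partial_xw)\,y-\partial_{x*y}w.
\]
Indeed, \eqref{basic} shows that the difference of the two sides is a derivation. It vanishes on $A$, and on $\e$ both sides equal $x\e y\e+\e x\e y-\e(x*y)\e$.

Taking $w=\mu$ shows that $x*y$ is a cycle. Taking $w=h$ and using \eqref{connection} gives
\[
\nabla S(h)=\Psi(x)\Psi(y)-\Psi(x*y).
\]
The element $S(\mu)$ lies in degrees $\geq4$, so $p(x*y)=p(xy)$. Finally, $p(x)p(y)-p(xy)=ds(x_2)\,ds(y_2)$, which vanishes by Lemma \ref{casimir}.
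\end{proof}

\begin{definition}
An $R$-bimodule is \emph{balanced} if, for every $c\in R$, left and right multiplication by $c$ agree in the stable category of bimodules.
\end{definition}

\begin{theorem}\label{center}
Let $B$ have no semisimple block, and let the $R$-$B$-bimodule $M$ induce a stable equivalence of Morita type. Then there is a $B$-$R$-bimodule $P$ inducing a Morita equivalence such that $M\otimes_BP$ is balanced.
\end{theorem}

\begin{proof}
The preceding results give an algebra isomorphism $\sigma\colon Z(B)\to R$. Explicitly, $\sigma(c)=p(x)$ whenever $x$ is a cycle and $c-\Psi(x)$ is a boundary. Comparing components of degree zero gives $c-\sigma(c)\in d(D_1^B)$. Hence the endomorphism $c-\sigma(c)$ of $M$ factors through the projective $R$-$B$-bimodule $M\otimes_{A_0}A$.

The number of simple modules minus $\dim\HH_0$ is invariant under stable equivalences of Morita type \cite{LZZ}. To recall why, attach to a bimodule $X$ that is projective on each side two numbers: the trace of $X\otimes-$ on the Grothendieck group of modules, and the dimension of $\HH_0$ with coefficients in $X$. They agree on projective bimodules, and each takes the same value on $M\otimes_BM'$ and $M'\otimes_RM$.

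For symmetric algebras $\HH_0$ is dual to the center. It follows that $B$ has one simple module. So $B\cong M_n(B')$, where $B'=eBe$ is local. The Grothendieck groups of the two stable categories are cyclic of orders $\dim B'$ and $\dim R$. Hence $\dim B'=\dim R=\dim Z(B')$, and $B'=Z(B')\cong Z(B)$. Take $P=Be$, with $B'$ identified with $R$ through $\sigma$.
\end{proof}

\section{A coaction on stable cohomology}

Here we study the objects of $\Dsg(R)$ on which the minimal free resolution $F$ of $k$ acts trivially. We use the action of perfect complexes on $\Dsg(R)$ by tensor product over $R$.

\subsection{Splittings}

Let $G$ be a subcomplex of $F$ that contains $F_{\leq1}$. Assume that $F_{<n}\subset G\subset F_{\leq n}$ for some $n$, with $G_n$ a direct summand of $F_n$. An element $u\in U^j$ lifts to a chain map $F\to F[j]$, which preserves $G$. In this way the quotient algebra $U_G=\Hom_R(G,k)$ of $U$ acts on $G$ up to homotopy.

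\begin{definition}
A \emph{$G$-splitting} of an object $X$ is a retraction $\rho\colon X\otimes G\to X$ of the map induced by $R=F_0\subset G$. A \emph{splitting} of $X$ is a compatible family of $F_{\leq n}$-splittings for all $n$.
\end{definition}

An object has an $F_{\leq1}$-splitting if and only if $\m$ acts on it by zero. The augmentation of $F$ gives a canonical splitting of $k$.

\begin{lemma}\label{expansion}
Let $\rho$ be a $G$-splitting of $X$. Then $X\otimes G$ is a direct sum of shifts of $X$, and for every $Y$ the map
\[
\Hom^*(X,Y)\otimes_kU_G\longrightarrow\Hom^*(X\otimes G,Y),\qquad g\otimes u\longmapsto g\rho(1\otimes u),
\]
is bijective.
\end{lemma}

\begin{proof}
Let $u$ run through a homogeneous basis of $U_G$. The maps $\rho(1\otimes u)$ with $|u|=j$, restricted to $X\otimes G_{\leq j}$, together form the projection onto $X\otimes G_j[j]$. By induction on $j$, those with $|u|\leq j$ give an isomorphism $X\otimes G_{\leq j}\cong\bigoplus_{|u|\leq j}X[|u|]$.
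\end{proof}

Let $X$ and $Y$ have $G$-splittings, and let $g\in\Hom^*(X,Y)$. Define
\[
\Delta(g)\in\Hom^*(X,Y)\otimes_kU_G
\]
to be the element that corresponds to $\rho_Y(g\otimes1)$ under Lemma \ref{expansion}. From now on the second tensor factor carries the opposite multiplication. Since $g\otimes1$ and $1\otimes u$ commute up to the Koszul sign, we have
\begin{equation}\label{coaction}
\Delta(g'g)=\Delta(g')\Delta(g),\qquad\Delta(g)=g\otimes1+(\text{terms of positive degree in }U_G).
\end{equation}
For objects with splittings we pass to the limit. Then $\Delta$ takes values in the completed tensor product $\Hom^*(X,Y)\,\widehat\otimes\,U$. We do not claim that $\Delta$ is coassociative, and we shall not need it to be.

Suppose that $\Hom^0(X,X)=k$, and let $g\in\Hom^j(X,X)$ with $j\geq0$. We write $1\otimes\theta(g)$ for the component of $\Delta(g)$ in $\Hom^0(X,X)\otimes U_G^j$.

Consider $X=k$ with its canonical splitting. An element $\xi\in U$ is primitive exactly when $\xi\rho=\rho(\xi\otimes1)+\rho(1\otimes\xi)$. Thus
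\begin{equation}\label{primitive}
\Delta(\xi)=\xi\otimes1-1\otimes\xi\qquad(\xi\in\pi).
\end{equation}
As $\pi$ generates $U$, it follows that $\Delta(U)\subset U\otimes U$ and that $\theta\colon U\to U$ is the antipode. In particular $\theta$ is bijective in this case.

\begin{lemma}\label{corner}
Let $Y$ have a splitting. Suppose that $x\in\Hom^*(k,Y)$ and $x'\in\Hom^*(Y,k)$ are homogeneous, and that $x'x$ is non-zero of non-negative degree. Then $k$ is a direct summand of a shift of $Y$.
\end{lemma}

\begin{proof}
We have $\theta(x'x)\neq0$. By \eqref{coaction}, each coefficient of $\theta(x'x)$ is a finite sum of composites $k\to Y[i]\to k$. One of these composites is a non-zero scalar.
\end{proof}

\subsection{The obstruction to extending a splitting}

The complex $F_{\leq n}$ is the cone of a map $a\colon F_n[n-1]\to F_{<n}$. An $F_{<n}$-splitting $\rho$ of $X$ extends to $F_{\leq n}$ if and only if $\rho(1\otimes a)=0$. In a basis of $F_n$, this obstruction has components in $\Hom^{1-n}(X,X)$.

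\begin{lemma}\label{obstruction}
Let $n\geq2$ and $G=F_{<n}$. Every component $\nu$ of the obstruction satisfies $\Delta(\nu)=\nu\otimes1$.
\end{lemma}

\begin{proof}
If $u\in U$ has positive degree, then $u\colon G\to G[|u|]$ extends to $F_{\leq n}$, so $ua=0$. By Lemma \ref{expansion}, for a map $f\colon X\otimes G\to X$ of any degree, the composite $f(1\otimes a)$ depends only on the restriction of $f$ to $X\otimes F_0$. The same holds for maps $X'\otimes G\to X$ whenever $X'$ is a sum of shifts of $X$. In particular it holds for $X'=X\otimes G$.

Consider $f=\rho(\rho\otimes1)\colon X\otimes G\otimes G\to X$, and its composite $f'$ with the interchange of the two copies of $G$. Both restrict to $\rho$ on $X\otimes G\otimes F_0$. Hence they have the same composite with $1\otimes1\otimes a$. On components this equality reads $\nu\rho=\rho(\nu\otimes1)$.
\end{proof}

\subsection{A finiteness lemma}

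\begin{lemma}\label{finite}
Let $T$ be a $\Z$-graded vector space with finite dimensional components. Let $\Delta\colon T\to T\,\widehat\otimes\,U$ be a linear map of degree zero whose component in $T\otimes U^0$ is the identity. Let $L\colon T\to T$ and $\Theta\colon U\to U$ have degree two. Suppose that $\Theta$ is injective and
\[
\Delta L=(L\otimes1+1\otimes\Theta)\Delta .
\]
Then the kernel of $L$ is bounded above and its cokernel is bounded below.
\end{lemma}

\begin{proof}
Choose linear forms $\gamma_n$ on $U^{2n}$ with $\gamma_0(1)=1$ and $\gamma_n\Theta=\gamma_{n-1}$. The operators $Q_n=(1\otimes\gamma_n)\Delta$ satisfy $Q_0=1$ and $Q_nL=LQ_n+Q_{n-1}$. So $Lx=0$ implies $x=(-L)^nQ_nx$ for all $n$.

Suppose that $\ker L$ is unbounded above. Then $T^0$ or $T^1$ contains infinitely many $L$-nilpotent elements with pairwise distinct orders of nilpotency. Such elements are linearly independent, which is impossible. The same argument for the transposed operators proves the assertion about the cokernel.
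\end{proof}

\section{Stable equivalences of Morita type}

We now apply these constructions to the image of the residue field, and prove the following result.

\begin{theorem}\label{main}
Let $(R,\m)$ be a commutative local Frobenius algebra over an algebraically closed field $k$, with $\dim\m/\m^2\geq2$. Let $B$ be a finite dimensional algebra without semisimple blocks, and let the $R$-$B$-bimodule $M$ induce a stable equivalence of Morita type. Then $M$ is stably isomorphic to $\Omega^j(P)$ for a unique integer $j$ and a bimodule $P$, unique up to isomorphism, that induces a Morita equivalence. In particular,
\[
\StPic(R)\cong\Z\times\Aut_k(R).
\]
\end{theorem}

By Theorem \ref{center} we may assume that $B=R$ and that $M$ is balanced. Its stable inverse $M^\vee$ is then balanced too. Put
\[
\Phi=M\otimes_R-,\qquad N=\Phi(k),\qquad E=\Hom^*(N,N).
\]
The relations \eqref{products} hold in $E$. Together with \eqref{coaction}, they show that $\theta\colon E^{\geq0}\to U_G$ is multiplicative for any $G$-splitting of $N$.

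\subsection{The coaction in low degrees}

\begin{lemma}\label{low}
\begin{enumerate}
\item The object $N$ has an $F_{\leq1}$-splitting. For any such splitting, $\theta\colon E^1\to U^1$ is injective.
\item Suppose that $N$ is given an $F_{\leq2}$-splitting, and let $0\neq\varphi\in\pi^2$. Then, in $E\otimes U_{F_{\leq2}}$,
\[
\Delta(\Phi\varphi)=\Phi\varphi\otimes1+1\otimes c\varphi\qquad\text{for some }c\in k^\times.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the stable category of the Frobenius category of short exact sequences of $R$-modules. Perfect complexes act on $\mathcal S$, so $G$-splittings make sense there. Bimodules that are projective on each side also act on $\mathcal S$. Sending a sequence to its connecting morphism defines a functor from $\mathcal S$ to the category of arrows of $\Dsg(R)$. This functor is full and detects isomorphisms.

Let $j\in\{1,2\}$ and $G\subset F_{\leq j}$, and let $\rho$ be a $G$-splitting of $N$. Let $X\in\mathcal S$ have connecting morphism $g\in E^j$, up to shift. We claim that
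\begin{equation}\label{criterion}
X\text{ has a $G$-splitting}\quad\Longleftrightarrow\quad\Delta(g)=g\otimes1\text{ in }E\otimes U_G.
\end{equation}
The left side holds if and only if $\rho'(g\otimes1)=g\rho''$ for some $G$-splittings $\rho'$ and $\rho''$ of $N$. By Lemma \ref{expansion}, these differ from $\rho$ by terms $b\rho(1\otimes u)$ with $1\leq|u|\leq j$ and $b\in E^{-|u|}$. By \eqref{products}, such terms contribute nothing to either side of the equation. This proves \eqref{criterion}. It applies also with $k$ in place of $N$.

(1) Since $M$ is balanced, $F_{\leq1}\otimes M$ and $M\otimes F_{\leq1}$ are cones of the same stable bimodule map. So there is a stable isomorphism
\[
\kappa\colon F_{\leq1}\otimes M\longrightarrow M\otimes F_{\leq1}
\]
that commutes with the inclusions $\iota$ of $M$ and with the projections to $M\otimes F_1[1]$. Therefore a module or a short exact sequence $X$ has an $F_{\leq1}$-splitting if and only if $\Phi X$ has one. In particular $N$ has one. If $0\neq\zeta\in U^1$, the corresponding sequence has none, by \eqref{primitive} and \eqref{criterion}. Hence $\theta(\Phi\zeta)\neq0$.

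(2) For $y\in F_2\setminus\m F_2$, put $G_y=F_{\leq1}\oplus Ry$. The objects $G_y\otimes M$ and $M\otimes G_y$ are the cones of maps
\[
g_l\colon M[1]\to F_{\leq1}\otimes M,\qquad g_r\colon M[1]\to M\otimes F_{\leq1}.
\]
As $M$ is balanced, $\kappa g_l$ and $g_r$ have the same projection to $M\otimes F_1[1]$. Since $M$ is stably invertible, it follows that
\begin{equation}\label{difference}
\kappa g_l-g_r=\iota\circ(M\otimes\beta)\qquad\text{for some }\beta\in\HH_{\mathrm{sg}}^{-1}(R,R).
\end{equation}
The class $\beta$ is represented by a bimodule map from $R$ to $\ker(R\otimes R\to R)$, of the form $1\mapsto\sum e_i\otimes f_ix$ with $x\in R$. Let $V$ be a module killed by $\omega$. By Lemma \ref{casimir}, the formula $v\mapsto\sum e_i\otimes f_iv$ defines a natural map $c_V\colon V\to\ker(R\otimes_kV\to V)$. The class $\beta$ acts on $V$ as $c_V\circ x$.

The map $c_k$ is the inclusion of the socle in $\m$, which is stably non-zero. On the other hand, $g_r\otimes k=0$ because $F$ is minimal, and the given splitting of $N$ kills $g_l\otimes k$. So \eqref{difference} shows that $\beta$ acts on $k$ by zero. Therefore $x\in\m$.

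Represent $\varphi$ by a short exact sequence
\[
X\colon\quad0\to k\to W\to\m\to0 .
\]
The module $W$ has the same dimension as $R$ and is not cyclic. So no term of $X$ has a free summand, and $\omega$ kills $X$. By \eqref{primitive} and \eqref{criterion}, $X$ has an $F_{\leq1}$-splitting. Thus $x$, and hence $\beta$, acts on $X$ by zero in $\mathcal S$. By \eqref{difference}, $\Phi X$ has a $G_y$-splitting if and only if $X$ has one. By \eqref{primitive} and \eqref{criterion}, this happens exactly when $\varphi(y)=0$.

Since $\Phi X$ has an $F_{\leq1}$-splitting, \eqref{criterion} gives $\Delta(\Phi\varphi)=\Phi\varphi\otimes1+1\otimes\theta(\Phi\varphi)$. Applying \eqref{criterion} to each $G_y$ shows that the linear forms $\theta(\Phi\varphi)$ and $\varphi$ on $F_2/\m F_2$ have the same kernel. They are therefore non-zero multiples of each other.
\end{proof}

\subsection{Vanishing of the obstructions}

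\begin{proposition}\label{split}
The object $N$ has a splitting.
\end{proposition}

\begin{proof}
Start with Lemma \ref{low}(1), and suppose that an $F_{<n}$-splitting has been constructed, with $n\geq2$. There is an element $u\in E^{n-1}$ with $\theta(u)\neq0$. For $n=2$ this is Lemma \ref{low}(1). For $n\geq3$, choose non-zero $\zeta\in\pi^1$ and $\varphi\in\pi^2$, and take $u=\Phi(\varphi^i)$ or $u=\Phi(\zeta\varphi^i)$, according to the parity of $n-1$. Then $\theta(u)\neq0$ by Lemmas \ref{low} and \ref{pbw}(1), since $\theta$ is multiplicative.

Let $\nu\in E^{1-n}$ be a component of the obstruction. By \eqref{products}, $u\nu=0$. Lemma \ref{obstruction} now gives
\[
0=\Delta(u\nu)=\Delta(u)(\nu\otimes1).
\]
The component of the right side in $E\otimes U^{n-1}$ is $\pm\nu\otimes\theta(u)$. Hence $\nu=0$, and the splitting extends.
\end{proof}

\subsection{The image of the residue field}

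\begin{proposition}\label{residue}
The object $N$ is a shift of $k$.
\end{proposition}

\begin{proof}
Put $T=\Hom^*(k,N)$. It is a left $E$-module and a right $U$-module, with finite dimensional components. Fix a splitting of $N$, so that $\Delta$ is defined on $E$ and on $T$.

Suppose first that $E^{<0}T\neq0$. By Serre duality there are homogeneous $b\in E^{<0}$, $x\in T$ and $x'\in\Hom^*(N,k)$ such that $bxx'$ is a non-zero element of $E^{-1}$. Then $xx'$ is non-zero of non-negative degree. The object $\Phi^{-1}(k)$ has a splitting, by Proposition \ref{split} for $M^\vee$. Apply Lemma \ref{corner} to $\Phi^{-1}(x')$ and $\Phi^{-1}(x)$. It shows that $k$ is a summand of a shift of the indecomposable object $\Phi^{-1}(k)$, and we are done. So we may assume that $E^{<0}T=0$.

\emph{Step 1: for large $r$, the submodule $T^{\leq-r}U$ is bounded above.} Choose linearly independent $\varphi,\xi\in\pi^2$. By Lemma \ref{low}(2), a suitable multiple $\psi$ of $\Phi\varphi$ satisfies $\Delta(\psi)\equiv\psi\otimes1+1\otimes\varphi$ modulo $E^{<0}\,\widehat\otimes\,U$. Hence, for $x\in T$,
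\[
\Delta(\psi x)=(\psi\otimes1+1\otimes\varphi)\Delta(x),\qquad\Delta(x\xi)=\Delta(x)(\xi\otimes1-1\otimes\xi).
\]
By Lemma \ref{pbw}(2), Lemma \ref{finite} applies to $x\mapsto\psi x$. It also applies to $L_\lambda(x)=x\xi-\lambda\psi x$ for every $\lambda\in k$, because $\xi+\lambda\varphi\neq0$.

Put $V=\bigcap_n\psi^nT$. This is a right $U$-submodule. The cokernel of $\psi$ is bounded below, so $V$ contains $T^{\leq-r}$ for large $r$. The intersection stabilizes in each degree, so $\psi\colon V^n\to V^{n+2}$ is surjective for every $n$. It is therefore bijective for all large $n$.

Suppose that $V^n\neq0$ for some $n$ in this range. The operator $x\mapsto\psi^{-1}(x\xi)$ on $V^n$ has an eigenvector $x$, with eigenvalue $\lambda$ say. All the elements $\psi^ix$ are non-zero and lie in $\ker L_\lambda$. This contradicts Lemma \ref{finite}. Thus $V$ is bounded above, and so is its submodule $T^{\leq-r}U$.

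\emph{Step 2: the module $\overline T=T/T^{\leq-r}U$ is free over $U$.} The coefficients of $\Delta(x)$ have degree at most $|x|$, and $\Delta(U)\subset U\otimes U$. So $\Delta$ descends to $\overline T$. Choose homogeneous elements $t_i\in T$ whose classes $\bar t_i$ form a basis of $\overline T/\overline TU^{>0}$. They generate $\overline T$, since $\overline T$ is bounded below.

Suppose that $\sum t_iu_i=0$ is a non-trivial homogeneous relation in $\overline T$. Let $q$ be the least degree of a non-zero $u_i$. Apply $\Delta$ and project to $(\overline T/\overline TU^{>0})\otimes U^q$. This gives
\[
\sum_{|u_i|=q}\bar t_i\otimes\theta(u_i)=0,
\]
which is impossible because $\theta\colon U\to U$ is injective.

\emph{Step 3: conclusion.} Let $I$ be the minimal injective resolution of $k$, and let $C$ be a minimal complete resolution of $N$. Then $\soc I^n=U^n$ and $\soc C^n=T^n$. Each $t_i$ extends to a chain map $I[-|t_i|]\to C$, which induces $u\mapsto t_iu$ on socles. By Steps 1 and 2, the resulting map
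\[
\bigoplus_iI[-|t_i|]\longrightarrow C
\]
is bijective on socles in all large degrees. Its terms are injective modules, so it is bijective in all large degrees. Taking cocycles in a large degree $n$ gives $N[n]\cong\bigoplus_{|t_i|\leq n}k[n-|t_i|]$. Since $N$ is indecomposable, it is a shift of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Linckelmann's theorem \cite[Theorem 2.1]{Lin}: a stable equivalence of Morita type between indecomposable non-simple self-injective algebras that sends simple modules to simple modules is, up to projective bimodule summands, a Morita equivalence.

By Proposition \ref{residue}, there is an integer $j$ such that $\Omega^{-j}M$ sends $k$ to $k$. So $\Omega^{-j}M$ is stably isomorphic to a Morita bimodule $P$. The integer $j$ is unique because $k$ is not periodic, and $P$ is unique by the Krull--Schmidt theorem. Finally, the Morita self-equivalences of $R$ form the group $\Aut_k(R)$, and the shift commutes with them.
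\end{proof}

\section{An application to simple-minded systems}

The last section removes the assumption that a bimodule is given. A \emph{simple-minded system} in $\Dsg(R)$ is a finite set of objects $X_1,\dots,X_n$ with two properties \cite{KoLi}. First, $\Hom^0(X_i,X_i)=k$ and $\Hom^0(X_i,X_j)=0$ for $i\neq j$. Second, every object is obtained from the $X_i$ by extensions and direct summands. The problem of reconstructing an algebra from such a set goes back to Rickard and Rouquier \cite{RiRo}.

\begin{theorem}\label{sms}
Every simple-minded system in $\Dsg(R)$ consists of a single shift of $k$.
\end{theorem}

\begin{proof}
We construct a stable equivalence of Morita type to which Theorem \ref{main} applies. Represent the $X_i$ by modules. Their noncommutative deformation functor has a hull, by Laudal's theorem \cite{Lau,Eri}. Thus there is a complete algebra $H$, augmented over $k^n$ with augmentation ideal $\mathfrak a$, and there are compatible $R$-$H/\mathfrak a^q$-bimodules $M_q$, projective on the right, that deform the $X_i$. The induced map from $\Hom(H,-)$ to the deformation functor is smooth and bijective on tangent spaces.

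Tensoring with these bimodules gives an exact functor $\Phi$ on the category of finite dimensional $H$-modules killed by a power of $\mathfrak a$. It sends the simple modules to the $X_i$, and it is bijective on $\Ext^1$ between simple modules. By induction on length and the four lemma, for all $Y$ and $Y'$,
\begin{equation}\label{fourlemma}
\begin{split}
\Hom_H(Y,Y')&\to\Hom^0(\Phi Y,\Phi Y')\quad\text{is surjective},\\
\Ext^1_H(Y,Y')&\to\Ext^1_R(\Phi Y,\Phi Y')\quad\text{is injective}.
\end{split}
\end{equation}

We claim that the middle term of any extension of $\Phi Y$ by $\Phi Y'$ is isomorphic to $\Phi Y''$ for some extension $Y''$ of $Y$ by $Y'$. Choose $\Lambda=H/\mathfrak a^q$ acting on $Y$ and $Y'$, and put $\Lambda'=\Lambda\ltimes\Hom_k(Y,Y')$. A cocycle $R\to\Hom_k(\Phi Y,\Phi Y')$ for the extension defines a lift $\widetilde M$ of $M_q$ to $\Lambda'$. The middle term is $\widetilde M\otimes_{\Lambda'}(Y'\oplus Y)$. By smoothness, $\widetilde M$ is induced by a map $H\to\Lambda'$ lifting $H\to\Lambda$. This proves the claim.

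The image of $\Phi$ in $\Dsg(R)$ is therefore closed under extensions. It is closed under summands by \eqref{fourlemma} and lifting of idempotents. Hence it is all of $\Dsg(R)$.

Given $Y$, choose $Y'$ with $\Phi Y'\cong\Omega\Phi Y$ in $\Dsg(R)$. The claim gives an extension $Y''$ of $Y$ by $Y'$ such that $\Phi Y''$ is projective. By \eqref{fourlemma}, $Y''$ is projective and injective among the $H$-modules under consideration. Take $Y=H/\mathfrak a$. Then $Y''$ maps onto every $H/\mathfrak a^q$. So $H$ is finite dimensional and is a summand of $Y''$. Consequently $H$ is self-injective and $\Phi H$ is projective. The algebra $H$ has no semisimple block, since no $X_i$ is projective.

By \eqref{fourlemma}, the exact functor $\Phi$ induces an equivalence $\Dsg(H)\to\Dsg(R)$. A stable equivalence between self-injective algebras that is induced by an exact functor is of Morita type \cite[Theorem 3.2]{Ric}. Theorem \ref{main} now shows that $n=1$ and that $X_1$ is a shift of $k$.
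\end{proof}

\begin{corollary}\label{additive}
Let $B$ be a self-injective algebra without semisimple blocks, and let $\Phi\colon\Dsg(B)\to\Dsg(R)$ be a $k$-linear equivalence, not assumed to be triangulated. Then $B$ has a unique simple module, and $\Phi$ sends it to a shift of $k$.
\end{corollary}

\begin{proof}
It suffices to show that the images of the simple modules form a simple-minded system (see also \cite{KoLi}). Only the generation property needs proof. Let $g\colon Y\to X$ be a non-zero morphism in a stable category, with $X$ indecomposable. Its fibre is its right minimal weak kernel, and is therefore preserved by additive equivalences. Apply this to a surjection from a $B$-module without projective summands onto a simple module, and use induction on length.
\end{proof}

\begin{example}
Let $P$ be a non-cyclic abelian $p$-group and let $k$ have characteristic $p$. Tensoring with an endotrivial module $V$ is a self-equivalence of $\Dsg(kP)$ that sends $k$ to $V$. So Corollary \ref{additive} recovers Dade's theorem that $V$ is stably isomorphic to some $\Omega^jk$.

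More generally, let $f$ be any polynomial over $k$, in divided powers if the characteristic is positive. Let $R_f$ be the algebra of constant coefficient differential operators modulo the annihilator of $f$. By Macaulay duality, the algebras $R_f$ with $f\neq0$ are exactly the commutative local Frobenius algebras. Unless $R_f$ is generated by one element, Theorem \ref{main} gives $\StPic(R_f)\cong\Z\times\Aut_k(R_f)$, whether or not $f$ is homogeneous or $R_f$ is a complete intersection.
\end{example}

\begin{remark}
For $R=k[x]/(x^n)$ the functor $\Omega^2$ is the identity, so the hypothesis on the embedding dimension is needed in Theorem \ref{main}. For group algebras of dihedral $2$-groups of order at least eight, in characteristic two, there are stable self-equivalences that do not send $k$ to a shift of $k$ \cite{Dug}. So commutativity cannot be replaced by symmetry.
\end{remark}

\end{document}
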